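\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mct}{\mathcal{M}^{\mathrm{ct}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

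\title[The Torelli pullback of Noether--Lefschetz classes]
{The Torelli pullback is injective on elliptic Noether--Lefschetz classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that pullback from $\cA_g$ to the moduli space of curves of
  compact type is injective on the span of the cohomology classes of
  the $d$-elliptic loci.  In particular the element of the Gorenstein
  kernel constructed by Canning--Oprea--Pandharipande is non-zero in
  every genus $g \geq 8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g \geq 2$, let $\cA_g$ be the moduli stack of principally
polarized complex abelian varieties of dimension $g$, and let
$\lambda_i$ be the Chern classes of its Hodge bundle.  Cohomology will
have complex coefficients.  For $d \geq 1$, consider homomorphisms
$\phi:E \to A$ from an elliptic curve to a member of $\cA_g$ such that
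the polarization pulls back to a class of degree $d$.  Their moduli
stack is finite over $\cA_g$, and its fundamental class pushes forward
to the Noether--Lefschetz class $N_d \in H^{2g-2}(\cA_g)$.  For
instance $N_1$ is the class of $\cA_1 \times \cA_{g-1}$.  Write $M_w$
and $S_w$ for the spaces of modular forms and cusp forms of weight $w$
for $\SL_2(\ZZ)$.  Greer--Lian conjectured, and Yao \cite{Yao} and
Garc\'ia--Greer--Iribar L\'opez \cite{GGI} proved in cohomology, that:
\[
\tag{$\ast$}
\frac{(-1)^g}{24} \lambda_{g-1} + \sum_{d \geq 1} N_d \, q^d
\ \in \ M_{2g} \otimes H^{2g-2}(\cA_g)
\]
The Eisenstein part of this series had been found by Iribar L\'opez
\cite{IL}.

Let $\Mct_g$ be the moduli stack of stable curves of compact type and
$\Tor:\Mct_g \to \cA_g$ be the Torelli map, which is proper.  The
class $\Tor^\star N_d$ is the virtual class of degree-$d$ stable maps
to a varying elliptic curve \cite{GL}.  Canning--Oprea--Pandharipande
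\cite{COP} studied the case $d=1$ through the class:
\[
\tag{$\dagger$}
\Delta_g = N_1 - \frac{g}{6 |B_{2g}|} \lambda_{g-1}
\]
where $B_{2g}$ is a Bernoulli number.  They proved that $\Tor^\star
\Delta_g$ is tautological and lies in the Gorenstein kernel, that is,
in the kernel of the pairing $(\alpha,\beta) \mapsto \int_{\Mbar_g}
\alpha \beta \lambda_g$ on the tautological ring of $\Mct_g$.  It is
the basic geometric candidate for a non-zero element of this kernel.
The difficulty is to decide whether it is zero, since the usual
integrals cannot detect it.  Using the computer calculations of
Canning--Larson--Schmitt \cite{CLS}, they showed that $\Tor^\star
\Delta_6 \neq 0$, whereas $\Tor^\star \Delta_7 = 0$.  For $g \geq 8$
their approach is conditional on Pixton's conjecture, and to our
knowledge the question has remained open.

In this paper we answer it in all genera, by determining every linear
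relation among the classes $\Tor^\star N_d$.

\begin{theorem}
  \label{thm:main}
  For all $g \geq 2$, the classes $\Tor^\star \lambda_{g-1}$ and
  $\Tor^\star N_d$, $d \geq 1$, span a subspace of $H^{2g-2}(\Mct_g)$
  of dimension $\dim M_{2g}$.  Thus $\Tor^\star$ is injective on the
  span of the coefficients of $(\ast)$.  The class $\Tor^\star
  \Delta_g$ is non-zero in cohomology if and only if $g=6$ or $g \geq
  8$.
\end{theorem}

Non-vanishing in cohomology of course implies non-vanishing in the
rational Chow ring.  The proof uses no computer calculation.  We attach
to each cusp form a compactly supported class on $\cA_g$ whose product
with $N_d$ is a multiple of $\lambda_g \lambda_{g-1} \lambda_{g-2}$,
the multiple being the $d$th Fourier coefficient.  All that we then
need to know about curves is the value of one Hodge integral.  A
version with marked points is proved in \S\ref{sec:injectivity}.

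\begin{remark}
  We use $(\ast)$ only for the upper bound on the dimension and for the
  vanishing of $\Delta_g$ when $g \leq 5$ or $g=7$.  The theorem has
  consequences for $\cA_g$ itself, for which we claim no novelty; the
  classes $N_d$ are studied there in \cite{IL,GGI}.  Our concern is
  what survives on the Torelli locus, whose codimension grows
  quadratically with $g$.
\end{remark}

\section{Products with a fixed abelian surface}
\label{sec:products}

We begin with some known properties of Hodge classes; compare
\cite{EvdG,CMOP}.  For each $m \geq 1$ fix a smooth projective
toroidal compactification $\Abar_m$ of $\cA_m$.  It carries a
semi-abelian scheme, so the classes $\lambda_i$ extend to it.  Let
$\cA_m' \subset \Abar_m$ be the open substack where the torus rank is
at most one.

Suppose that a smooth proper variety maps into the locus of torus rank
at least $r$.  After a generically finite base change the toric part of
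the generic fiber is split, and it extends to a subtorus of the family
\cite[I.2.9]{FC}.  The Hodge bundle then has a trivial quotient of
rank $r$, so on such a variety:
\begin{equation}
  \label{eq:vanishing}
  \lambda_i = 0 \qquad \text{for $i > m-r$}
\end{equation}
Taking $r=1$ and applying \cite[8.2.7]{Deligne}, we see that
$\lambda_m$ restricts to zero on $\Abar_m \setminus \cA_m$.  It is
therefore the image of a compactly supported class, and we fix one such
class $\lambda_m^c \in H^{2m}_c(\cA_m)$.

Let $j_\infty:\cA_{m-1} \to \cA_m'$ be the proper map $A \mapsto A
\times \mathbb{G}_m$.  A theorem of Ekedahl--van der Geer
\cite[Theorem~1.1]{EvdG} states that, in the rational Chow group of
$\cA_m'$, the class $\lambda_m$ is a non-zero multiple of the class of
the image of $j_\infty$.

We write $\varphi_!$ for pushforward in compactly supported cohomology.
It is Poincar\'e dual to pushforward in homology, and so depends only
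on the homotopy class of $\varphi$.

\begin{lemma}
  \label{lem:triple}
  Let $g \geq 3$, let $B$ be a principally polarized abelian surface,
  and let $i:\cA_{g-2} \to \cA_g$ be the map $A \mapsto A \times B$.
  The class:
  \[
  \Xi = i_! \lambda_{g-2}^c \in H^{6g-6}_c(\cA_g)
  \]
  is independent of $B$, and its image in $H^\bullet(\Abar_g)$ is a
  non-zero multiple of $\lambda_g \lambda_{g-1} \lambda_{g-2}$.
\end{lemma}

\begin{proof}
  Independence of $B$ holds because $\cA_2$ is connected.  Let
  $\varphi:\cA_{m-1} \to \cA_m'$ be the product with a fixed elliptic
  curve or with $\mathbb{G}_m$.  Choose a smooth compactification $V$
  of $\cA_{m-1}$ which maps to $\Abar_{m-1}$ and to which $\varphi$
  extends as $\bar\varphi:V \to \Abar_m$.  Semi-abelian extensions are
  unique \cite[I.2.7]{FC}, so the two Hodge bundles on $V$ differ by a
  trivial summand.  Hence if $\alpha \in H_c^\bullet(\cA_{m-1})$ maps
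  to a polynomial $P(\lambda)$ in $H^\bullet(\Abar_{m-1})$, then:
  \begin{equation}
    \label{eq:push}
    \text{$\varphi_! \alpha$ maps to
      $P(\lambda) \cdot \bar\varphi_\star 1$ in $H^\bullet(\Abar_m)$}
  \end{equation}

  Let $j_m:\cA_{m-1} \to \cA_m$ be the product with an elliptic curve
  $E$.  Letting $E$ move in $\Mbar_{1,1}$ gives a homotopy in $\cA_m'$
  from $j_m$ to $j_\infty$.  By \eqref{eq:push}, $j_{m!}
  \lambda_{m-1}^c$ therefore maps to $\lambda_{m-1} \cdot
  \bar\jmath_{\infty\star} 1$.  By the theorem of Ekedahl--van der
  Geer, $\bar\jmath_{\infty\star} 1$ is a non-zero multiple of
  $\lambda_m$ plus a cycle supported in torus rank at least two.  By
  \eqref{eq:vanishing} this last cycle is killed by $\lambda_{m-1}$.
  So $j_{m!} \lambda^c_{m-1}$ maps to $C_m \lambda_m \lambda_{m-1}$
  with $C_m \neq 0$.

  Now take $B = E \times E$, so that $\Xi = j_{g!} \alpha$ with $\alpha
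  = j_{g-1 \, !} \lambda_{g-2}^c$.  Using \eqref{eq:push} first for
  $\alpha$ and then for $\lambda_{g-1}^c$, we find that $\Xi$ maps to:
  \[
  C_{g-1} \lambda_{g-2} \lambda_{g-1} \cdot \bar\jmath_{g\star} 1
  = C_{g-1} C_g \lambda_g \lambda_{g-1} \lambda_{g-2}
  \qedhere
  \]
\end{proof}

\section{The constant term}
\label{sec:constant}

Choose a smooth compactification $\overline{M}$ of $\Mct_g$ which maps
to both $\Mbar_g$ and $\Abar_g$.  The two Hodge bundles on
$\overline{M}$ agree, again by uniqueness of semi-abelian extensions.
Faber--Pandharipande \cite[Theorem~4]{FP} evaluated the Hodge integral
which governs degree-zero Gromov--Witten invariants of threefolds:
\begin{equation}
  \label{eq:FP}
  \int_{\Mbar_g} \lambda_g \lambda_{g-1} \lambda_{g-2}
  = \frac{1}{2 (2g-2)!} \, \frac{|B_{2g-2}|}{2g-2} \, \frac{|B_{2g}|}{2g}
  \neq 0
\end{equation}
This is the integral over $\Mct_g$ of the product of $\Tor^\star
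\lambda_{g-1}$ with the compactly supported class $\Tor^\star
(\lambda_g^c \lambda_{g-2})$.  So $\Tor^\star \lambda_{g-1} \neq 0$ for
all $g \geq 2$.

\section{Cusp forms}
\label{sec:cusp}

Fix $g \geq 3$ and $s \geq 0$, and set $h = g-2$ and $w = 2g+2s$.  Only
$s=0$ is needed for Theorem~\ref{thm:main}.  Let $\VV$ be the local
system on $\cA_g$ with fiber $H_1(A;\CC)$, and let $\WW = (\wedge^2
\VV)^{\otimes s}$.  The polarization gives a pairing $\WW \otimes \WW
\to \CC$, which we use to multiply $\WW$-valued classes.  On the stack
of homomorphisms $\phi:E \to A$ of degree $d$ there is a flat section
$(\phi_\star [E])^{\otimes s}$ of $\WW$.  Pushing it forward gives:
\[
N_{d,s} \in H^{2g-2}(\cA_g;\WW)
\]
and $N_{d,0} = N_d$.

\begin{proposition}
  \label{pro:test}
  Let $f = \sum_{n \geq 1} a(n) q^n \in S_w$ be a Hecke eigenform with
  $a(1)=1$.  There is a class $Y_f \in H_c^{4g-4}(\cA_g;\WW)$ such that,
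  for all $d \geq 1$:
  \begin{align*}
    & Y_f \cdot \lambda_{g-1} = 0 && Y_f \cdot N_{d,s} = a(d) \, \Xi
  \end{align*}
\end{proposition}

The class $Y_f$ will be supported near the boundary stratum of torus
rank two.  There the Noether--Lefschetz cycles reduce to modular
symbols with coefficients, much as the special cycles of Funke--Millson
\cite{FM} do at the boundary of orthogonal locally symmetric spaces.

We first set up coordinates.  Write the unimodular symplectic lattice
of rank $2g$ as:
\[
H = I \oplus H_0 \oplus L
\]
where $L = \ZZ^2$ and $I$ are isotropic and dual to each other, and
$H_0$ is the orthogonal complement of $I \oplus L$.  Thus $I^\perp = I
\oplus H_0$.  For $c \in L_\RR$ define $c^\perp \in I_\RR$ by $\langle
c^\perp, b \rangle = \det(c,b)$ for all $b \in L_\RR$.  Let $\fH_g$ be
the Siegel space of complex structures $J$ on $H_\RR$ such that
$\langle x, Jx' \rangle$ is symmetric and positive definite, and let
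$\fH_h$ be the same for $H_0$.  Let $\cP$ be the cone of positive
definite symmetric forms on $L_\RR$.  Each $y \in \cP$ determines a
complex structure $J_y$ on $I_\RR \oplus L_\RR$ which exchanges the
summands and satisfies $\langle b, J_y b' \rangle = y(b,b')$.  Let $U
\subset \Sp(H_\RR)$ be the unipotent radical of the stabilizer of $I$.
The horospherical decomposition is the diffeomorphism:
\[
U \times \fH_h \times \cP \to \fH_g
\qquad \qquad
(n,J_0,y) \mapsto n (J_0 \oplus J_y) n^{-1}
\]
Let $\Gamma = U(\ZZ) \rtimes \big(\Sp(H_0) \times \SL(L)\big)$, let
$\cN = [\Gamma \backslash \fH_g]$, and let $p:\cN \to \cA_g$ be the
covering map.  The orbifold $\cN$ is a bundle over $\cA_h \times
[\SL(L) \backslash \cP]$ whose fiber is the compact nilmanifold $U(\ZZ)
\backslash U$.

We regard currents on $\cN$ as $\Gamma$-invariant currents on $\fH_g$.
The average of such a current $T$ is $\av(T) = \int_{U(\ZZ) \backslash
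U} u^\star T \, du$, where $du$ has total mass one.

\begin{lemma}
  \label{lem:average}
  A closed, compactly supported, scalar-valued current $T$ on $\cN$ has
  the same class in $H_c^\bullet(\cN)$ as $\av(T)$.
\end{lemma}

\begin{proof}
  Invariant forms compute the cohomology of a compact nilmanifold
  \cite{Nomizu}.  By the Leray spectral sequence, compactly supported
  $U$-invariant forms therefore compute $H_c^\bullet(\cN)$.  So $T = T_0
  + dT_1$, where $T_0$ and $T_1$ have compact support and $T_0$ is
  $U$-invariant.  Then $\av(T) = T_0 + d \av(T_1)$.
\end{proof}

We next construct the form that will give $Y_f$.  For $0 \neq c \in
L_\RR$, the group $U$ acts transitively on the affine space $c +
I^\perp_\RR$ and preserves its volume form.  Let $\beta(c)$ be the
pullback of this volume form along $n \mapsto nc$.  It is a
left-invariant $(2h+2)$-form on $U$.  The $\WW$-valued form:
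\begin{equation}
  \label{eq:beta}
  \beta(c) \otimes (c^\perp \wedge nc)^{\otimes s}
\end{equation}
is closed, because it is pulled back from a form of top degree on $c +
I_\RR^\perp$.  Since $\beta(c)$ is the wedge product of the components
of $(n^{-1} dn) c$, the expression \eqref{eq:beta} is a homogeneous
polynomial in $c$ of degree $2h+2+2s = w-2$.  It is thus the value at
$c^{w-2}$ of a linear map $\boldsymbol{\beta}$ from $\Sym^{w-2} L_\CC$
to closed $\WW$-valued forms.  This map is invariant under $U$ and
$\Sp(H_0)$, and equivariant under $\SL(L)$.

For $\zeta$ in the upper half-plane set $c_\zeta = (\zeta,1) \in
L_\CC$.  We give $\cP$ coordinates $\zeta$ and $t>0$ by:
\[
y(b,b) = t \, |\det(b,c_\zeta)|^2 / \operatorname{Im} \zeta
\]
The Eichler--Shimura form $f(\zeta) \, c_\zeta^{w-2} \, d\zeta$ is
closed and $\SL(L)$-invariant.  Near the cusp it has an exponentially
decreasing primitive.  Subtracting the differential of a cut-off of
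this primitive gives a closed form $\omega$ with compact support modulo
$\SL(L)$, and with the same integrals along geodesics that join cusps.
Choose a compactly supported function $\rho(t)$ of integral one, and a
compactly supported closed form on $\cA_h$ representing $\lambda_h^c$,
which we denote by the same symbol.  Then:
\[
Y = \lambda_h^c \wedge \rho(t) dt \wedge \boldsymbol{\beta}(\omega)
\]
is a closed $\WW$-valued form on $\cN$, of degree $4g-4$, with compact
support.  Its class does not depend on $\rho$.

The class $p^\star N_{d,s}$ is represented by the locally finite sum:
\begin{equation}
  \label{eq:cycle}
  \sum_\Lambda \, [Z_\Lambda] \otimes (\xi_1 \wedge \xi_2)^{\otimes s}
  \qquad \qquad
  Z_\Lambda = \{ J \in \fH_g : J \Lambda_\RR = \Lambda_\RR \}
\end{equation}
Here $\Lambda = \phi_\star H_1(E;\ZZ)$ runs over the rank-two
sublattices of $H$, not necessarily primitive, which have a basis with
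$\langle \xi_1, \xi_2 \rangle = d$.

\begin{lemma}
  \label{lem:types}
  Fix $d$, and suppose that $\rho$ is supported at sufficiently large
  $t$.  If $\Lambda \cap I = 0$ then $Y$ restricts to zero on
  $Z_\Lambda$.
\end{lemma}

\begin{proof}
  There is an $\epsilon>0$ such that, on the support of $\lambda_h^c$,
  every non-zero vector of $H_0$ has square length at least $\epsilon$.
  Fix $R > \max(\epsilon, 4d^2/\epsilon)$.  As $\omega$ has compact
  support, we may assume that $y(b,b) \geq R$ on the support of $Y$ for
  all non-zero $b \in L$.  At a point of this support, vectors in $H
  \setminus I^\perp$ then have square length at least $R$, and vectors
  in $H \setminus I$ have square length at least $\epsilon$.

  Suppose that $Z_\Lambda$ contains such a point.  There $\Lambda$ is a
  Euclidean lattice of covolume $d$, so it has a basis with $|\xi_1|
  |\xi_2| \leq 2d$.  Both vectors have square length at least
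  $\epsilon$, hence both have square length less than $R$.  Thus
  $\Lambda \subset I^\perp$.

  At any point $(n,J_0,y)$ of $Z_\Lambda$, the plane $n^{-1}
  \Lambda_\RR$ lies in $I_\RR^\perp$ and is stable under $J_0 \oplus
  J_y$, so it lies in $H_{0,\RR}$.  Therefore $\langle nc, \xi_1
  \rangle = 0$ on $Z_\Lambda$ for every $c \in L_\RR$.  Since $\xi_1
  \notin I$, this equation confines $nc$ to a hyperplane in $c +
  I^\perp_\RR$.  So every $\beta(c)$ restricts to zero on $Z_\Lambda$.
\end{proof}

For $b,b' \in L$ with $\det(b',b)>0$, consider the period:
\[
\Pi(b,b') = \int_{b_1/b_2}^{b'_1/b'_2}
f(\zeta) \det(b,c_\zeta)^{2g-3+s} \det(b',c_\zeta)^{1+s} \, d\zeta
\]
Let $\Pi_d$ be the sum of $\Pi(b,b')$ over the $\SL(L)$-orbits of pairs
with $\det(b',b) = d$.

\begin{lemma}
  \label{lem:product}
  There is a constant $C \neq 0$, independent of $d$, such that:
  \[
  p_! [Y] \cdot N_{d,s} = C \, \Pi_d \, \Xi
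  \]
\end{lemma}

\begin{proof}
  The left-hand side is $p_!$ of the product of $Y$ with
  \eqref{eq:cycle}.  We compute the average of this product.  By
  Lemma~\ref{lem:types} we need consider only lattices that meet $I$.
  Such a lattice has a basis:
  \[
  \xi_1 = b'^\perp \qquad \qquad \xi_2 = b + u
  \]
  with $b,b' \in L$, $\det(b',b) = d$, and $u \in I^\perp$.  The pair
  $(b,b')$ is determined by $\Lambda$ up to a common sign, and for a
  given pair the lattices correspond bijectively to elements $u \in
  I^\perp / \ZZ b'^\perp$.

  The plane $n^{-1} \Lambda_\RR$ contains $b'^\perp$ and projects onto
  $\RR b \subset L_\RR$.  Since $J_y b'^\perp \in L_\RR$, the plane is
  stable under $J_0 \oplus J_y$ precisely when it is spanned by
  $b'^\perp$ and $b$, and $y(b,b')=0$.  Let $\Omega$ be the affine
  space $(b + I_\RR^\perp)/\RR b'^\perp$, and let $\pi:U \to \Omega$ be
  $n \mapsto nb$.  We have shown that:
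  \[
  Z_\Lambda = \pi^{-1}(b+u) \times \fH_h \times G_{b,b'}
  \qquad \qquad
  G_{b,b'} = \{ y \in \cP : y(b,b') = 0 \}
  \]
  In the coordinates $(\zeta,t)$, the surface $G_{b,b'}$ is the product
  of the $t$-axis with the geodesic from $b_1/b_2$ to $b_1'/b_2'$.  On
  $Z_\Lambda$ we have $\xi_1 \wedge \xi_2 = b'^\perp \wedge nb$, and the
  pairing of this with $c^\perp \wedge nc$ is:
  \begin{equation}
    \label{eq:coefficient}
    {-\det(b,c) \det(b',c)}
  \end{equation}
  which is independent of $n$ and $u$.

  Identify $\Omega$ with $H_{0,\RR} \times \RR$ by sending $b+u$ to
  $(u_0, \langle u, b' \rangle)$, where $u_0$ is the $H_0$-component of
  $u$.  If $b'$ is $k$ times a primitive vector then $I^\perp/\ZZ
  b'^\perp$ maps $k$-to-one onto $H_0 \times k\ZZ$.  So the points
  $b+u$, counted with multiplicity, form a lattice of density one.  The
  group $U$ acts transitively on $\Omega$ by volume-preserving affine
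  maps.  The average of the counting measure is invariant and has
  density one, and is therefore Lebesgue measure.  It follows that, for
  fixed $(b,b')$:
  \[
  \av \Big( \sum_u [Z_\Lambda] \Big) = \pm \, \alpha(b,b') \wedge [G_{b,b'}]
  \]
  where $\alpha(b,b')$ is the pullback along $\pi$ of the volume form.
  The sign compares the complex orientation of $Z_\Lambda$ with a
  product orientation.  Both make sense, and vary continuously, for real
  $(b,b',u)$ with $\det(b',b)>0$.  These parameters form a connected
  set, so the sign is the same for all $b$, $b'$, $u$ and $d$.

  To multiply $\alpha$ and $\beta$, write $(n^{-1}dn) b = \theta(b) +
  \eta(b)$, with $\theta(b)$ valued in $H_{0,\RR}$ and $\eta(b)$ valued
  in $I_\RR$.  Let $v(b)$ be the wedge product of the $2h$ components
  of $\theta(b)$, and let $\eta(b,b') = \langle \eta(b), b' \rangle$,
  which is symmetric in $b$ and $b'$.  With $e_1,e_2$ the standard
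  basis of $L$ we have, up to fixed signs:
  \begin{align*}
    & \alpha(b,b') = v(b) \wedge \eta(b,b')
    && \beta(c) = v(c) \wedge \eta(c,e_1) \wedge \eta(c,e_2)
  \end{align*}
  Hence for a fixed invariant volume form $\vol_U$ on $U$:
  \begin{equation}
    \label{eq:wedge}
    \alpha(b,b') \wedge \beta(c) = \det(b,c)^{2h+1} \det(b',c) \, \vol_U
  \end{equation}
  Indeed by $\SL_2(\RR)$-equivariance it is enough to check this for $c
  = e_1$, where it is immediate.

  Combining \eqref{eq:coefficient} and \eqref{eq:wedge}, the average of
  the product of $Y$ with \eqref{eq:cycle} is:
  \[
  \pm \, \lambda_h^c \wedge \vol_U \wedge T_d
  \qquad \qquad
  T_d = \sum_{\pm(b,b')} [G_{b,b'}] \wedge \rho(t) dt \wedge \omega_{b,b'}
  \]
  Here $\omega_{b,b'}$ is the image of $\omega$ under the linear
  functional that sends $c^{w-2}$ to $\det(b,c)^{2g-3+s}
  \det(b',c)^{1+s}$.  The current $T_d$ has top degree and compact
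  support on the connected oriented orbifold $[\SL(L) \backslash \cP]$,
  and its integral is a fixed non-zero multiple of $\Pi_d$.  So it is
  cohomologous, with compact supports, to a fixed non-zero multiple of
  $\Pi_d \, \delta_{y_0}$, where $y_0$ is a point.

  Finally, the map $J_0 \mapsto (1,J_0,y_0)$ defines a lift
  $\tilde\imath:\cA_h \to \cN$ of the map $i$ in
  Lemma~\ref{lem:triple}, with $B$ the surface determined by $J_{y_0}$.
  The average of the current $\tilde\imath_! \lambda_h^c$ is a non-zero
  multiple of $\lambda_h^c \wedge \vol_U \wedge \delta_{y_0}$.  Now
  apply Lemma~\ref{lem:average} to both currents, and push forward along
  $p$.
\end{proof}

\begin{lemma}
  \label{lem:period}
  We have $\Pi_d = a(d) \, \Pi_1$ and $\Pi_1 \neq 0$.
\end{lemma}

\begin{proof}
  Let $\sigma = 2g-2+s$.  Since $g \geq 3$ we have $\sigma > (w+1)/2$.
  By Deligne's bound \cite{Deligne:Weil}, the series $L(f,\sigma) =
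  \sum_n a(n) n^{-\sigma}$ and its Euler product converge absolutely,
  so $L(f,\sigma) \neq 0$.

  The orbits of pairs are represented by $b' = (k,0)$ and $b = (m,l)$,
  where $k,l>0$, $kl=d$, and $m$ is taken modulo $l$.  Integrating term
  by term gives:
  \[
  \Pi(b,b')
  = k^{s+1} \int_{m/l}^{\sqrt{-1}\infty} f(\zeta) (m - l\zeta)^{\sigma-1} d\zeta
  = C' k^{s+1} l^{\sigma-1} \sum_{n \geq 1}
  \frac{a(n) \, e^{2\pi\sqrt{-1}\, nm/l}}{n^\sigma}
  \]
  where $C' \neq 0$ depends only on $\sigma$.  Summing over $m$, and
  noting that $s+1 = w-1-\sigma$, we obtain:
  \[
  \Pi_d = C' \sum_{kl=d} k^{w-1-\sigma} \sum_{n \geq 1} \frac{a(ln)}{n^\sigma}
  = C' a(d) L(f,\sigma)
  \]
  The last step is the Hecke relation $a(d) a(n) = \sum_{k | (d,n)}
  k^{w-1} a(dn/k^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:test}]
  Set $Y_f = (C \Pi_1)^{-1} p_! [Y]$.  Lemmas~\ref{lem:product}
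  and~\ref{lem:period} give the second equality.  The dual of the Hodge
  bundle has fiber $(H_\RR,J)$.  Over $\cN$, applying $n^{-1}$
  identifies it with the direct sum of $(H_{0,\RR},J_0)$, which has rank
  $g-2$, and the flat bundle $I \otimes \CC$.  So $p^\star
  \lambda_{g-1} = 0$, and the first equality follows from the projection
  formula.
\end{proof}

\section{Injectivity}
\label{sec:injectivity}

Curves played no part in \S\ref{sec:cusp}, and the classes $Y_f$ can be
applied to any family of abelian varieties that satisfies the analog of
\eqref{eq:FP}.

\begin{proposition}
  \label{pro:general}
  Let $g \geq 3$ and $s \geq 0$.  Let $X$ be a smooth Deligne--Mumford
  stack with a proper map $\varphi:X \to \cA_g$, and let $\overline{X}$
  be a smooth compactification to which $\varphi$ extends as a map to
  $\Abar_g$.  Suppose that $\lambda_g \lambda_{g-1} \lambda_{g-2} \neq
  0$ in $H^\bullet(\overline{X})$.  If a finite linear combination
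  satisfies:
  \[
  \sum_d x_d \, \varphi^\star N_{d,s}
  \ \in \ \lambda_{g-1} \cdot H^0(X;\WW)
  \]
  then $\sum_d x_d \, a(d) = 0$ for every cusp form $\sum_n a(n) q^n$
  of weight $2g+2s$.
\end{proposition}

\begin{proof}
  Since $\varphi$ is proper, $X$ is the whole preimage of $\cA_g$ in
  $\overline{X}$.  So $\varphi^\star \Xi \in H_c^\bullet(X)$ is
  defined, and by Lemma~\ref{lem:triple} its image in
  $H^\bullet(\overline{X})$ is non-zero.  Let $f$ be a normalized
  eigenform, and multiply the given relation by $\varphi^\star Y_f$.
  Proposition~\ref{pro:test} gives $\big(\sum_d x_d \, a(d)\big) \,
  \varphi^\star \Xi = 0$.  Eigenforms span $S_{2g+2s}$, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:FP}, Proposition~\ref{pro:general} applies to the Torelli
  map when $g \geq 3$.  Taking $s=0$, we see that the classes
  $\Tor^\star N_d$ span a space of dimension at least $\dim S_{2g}$
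  modulo $\Tor^\star \lambda_{g-1}$.  This is also true for $g=2$, as
  $S_4 = 0$.  We saw in \S\ref{sec:constant} that $\Tor^\star
  \lambda_{g-1} \neq 0$, so the span in the Theorem has dimension at
  least $1 + \dim S_{2g} = \dim M_{2g}$.  By $(\ast)$ the corresponding
  span on $\cA_g$ has dimension at most $\dim M_{2g}$.  This proves the
  first two assertions.

  If $g=6$ or $g \geq 8$ then there is a cusp form of weight $2g$ with
  $a(1) = 1$.  By Proposition~\ref{pro:general}, $\Tor^\star N_1$ is
  then not a multiple of $\Tor^\star \lambda_{g-1}$, and so $\Tor^\star
  \Delta_g \neq 0$.  For all other $g$, the space $M_{2g}$ is spanned
  by the Eisenstein series $1 - (4g/B_{2g}) q + \cdots$, and comparing
  the first two coefficients of $(\ast)$ shows that $(\dagger)$
  vanishes.
\end{proof}

We now add marked points.  Let $\cX_g^s$ be the $s$th fiber power of
the universal abelian variety over $\cA_g$.  Consider homomorphisms
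$\phi:E \to A$ of degree $d$ together with $s$ points in the kernel of
the dual map $\phi^\vee:A \to E$.  These define a class of codimension
$g-1+s$ on $\cX_g^s$, which for $d=1$ is the class of $\cA_1 \times
\cX_{g-1}^s$.  Let $Q_{d,s}$ be its pullback along the Abel--Jacobi
map:
\[
\Mct_{g,2s} \to \cX_g^s
\qquad \qquad
(C,p_1,q_1,\ldots,p_s,q_s) \mapsto (p_1 - q_1,\ldots,p_s - q_s)
\]
Such pullbacks were used in \cite{Products} to construct non-zero
elements of the Gorenstein kernels of $\Mct_{5,2}$ and $\Mct_{4,4}$.

\begin{theorem}
  \label{thm:marked}
  Let $g \geq 3$ and $s \geq 0$.  In the quotient of
  $H^\bullet(\Mct_{g,2s})$ by the ideal generated by $\lambda_{g-1}$,
  the classes $Q_{d,s}$, $d \geq 1$, span a space of dimension at least
  $\dim S_{2g+2s}$.  The class $Q_{1,s}$ is non-zero in this quotient
  whenever $g+s = 6$ or $g+s \geq 8$.
\end{theorem}

\begin{proof}
  Over a base $M$ mapping to $\cA_g$, multiplication by integers on the
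  $s$ factors splits the cohomology ring of $\cX_g^s \times_{\cA_g} M$
  into eigenspaces (compare \cite{DM}):
  \[
  \bigoplus_{k_1,\ldots,k_s}
  H^\bullet\big(M; \wedge^{k_1} \VV \otimes \cdots \otimes \wedge^{k_s} \VV\big)
  \]
  Here we have identified $\VV$ with its dual, and the multidegree
  $(k_1,\ldots,k_s)$ is additive under products.  The zero section of
  the universal elliptic curve over $\cA_1$ lies in the summand of
  degree $2$.  Hence our class on $\cX_g^s$ has multidegree
  $(2,\ldots,2)$, and is equal there to $N_{d,s}$.

  Suppose that $\sum_d x_d Q_{d,s}$ is divisible by $\lambda_{g-1}$,
  and set $\nu = \sum_d x_d \Tor^\star N_{d,s}$.  Push forward along the
  proper map $\Mct_{g,2s} \to \cX_g^s \times_{\cA_g} \Mct_g$.  We find
  that $\nu \cdot z$ is divisible by $\lambda_{g-1}$, where $z$ is the
  pushforward of $1$.  The component of $z$ of multidegree
  $(2g-4,\ldots,2g-4)$ lies in $H^0$ of the base, so it can be computed
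  over a single smooth curve.  By Poincar\'e's formula it is a non-zero
  multiple of $(\Theta^{g-2})^{\otimes s}$, where $\Theta \in \wedge^2
  \VV$ is the polarization.  Now take the component of $\nu \cdot z$ of
  multidegree $(2g-2,\ldots,2g-2)$.  Since $\Theta^{g-2}:\wedge^2 \VV
  \to \wedge^{2g-2} \VV$ is an isomorphism, $\nu$ lies in $\lambda_{g-1}
  \cdot H^0(\Mct_g;\WW)$.  By Proposition~\ref{pro:general}, $\sum_d x_d
  \, a(d) = 0$ for every cusp form of weight $2g+2s$.  Both assertions
  follow.
\end{proof}

\section{Conclusion}

We have seen that, in cohomology, the virtual classes of maps from
curves of compact type to a varying elliptic curve satisfy only the
linear relations forced by modularity.  This explains the pattern found
in \cite{COP}: the class $\Tor^\star \Delta_g$ appears in genus $6$
with the first cusp form, disappears in genus $7$ because there is no
cusp form of weight $14$, and is present from genus $8$ on.  It is
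invisible to the $\lambda_g$-pairing, but is detected by the classes
$\Tor^\star Y_f$.

Our lower bounds hold in the rational Chow ring too, and the matching
upper bound there would follow from the Chow-valued form of the
Greer--Lian conjecture; see \cite{GGI}.  The method does not apply to
the moduli space $\mathcal{M}_g$ of smooth curves, which is not proper
over $\cA_g$.  Both $\lambda_{g-1}$ and $N_1$ vanish on
$\mathcal{M}_g$, and it would be interesting to know whether these are
the only new relations.

\end{document}
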